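\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Cantor sets and the unit circle]{On the intersection of Cantor sets with the unit circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\lambda$, $0<\lambda<1/2$, be the attractor of the maps $\lambda x$ and $\lambda x+1-\lambda$. Jiang, Kong, Li and Wang proved that the unit circle meets $K_\lambda\times K_\lambda$ only in $(0,1)$ and $(1,0)$ if $\lambda\le 2-\sqrt3$, in further points if $\lambda\ge0.330384$, and in continuum many points if $\lambda\ge 0.407493$. We give a short self-contained proof, with the last two constants replaced by the smaller numbers $6/19$ and $2/5$. Both existence statements come from one bisection argument. For $\lambda\ge2/5$ it shows that, from some place on, every third digit of $x$ can be prescribed at will in a solution of $x^2+y^2=1$. No double covering, branching construction or computer check is needed.
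\end{abstract}
\maketitle

\section{Introduction}

How many points does a curve share with a planar fractal set? Marstrand's slicing theorem \cite{Marstrand} gives information for almost every line, but says nothing about one given curve. In his work on missing digits points near manifolds, Yu \cite{Yu} asked about the following test case.

\begin{question}\label{q:Yu}
Does $x^2+y^2=1$ have infinitely many solutions with $x$ and $y$ in the central Cantor set of ratio $1/5$?
\end{question}

Let $0<\lambda<1/2$. The central Cantor set of ratio $\lambda$ is
\[
K_\lambda=\Big\{(1-\lambda)\sum_{n=0}^\infty x_n\lambda^n:\ x_n\in\{0,1\}\Big\},
\]
the attractor of $f_0(x)=\lambda x$ and $f_1(x)=\lambda x+1-\lambda$. Put
\[
E_\lambda=\{(x,y)\in K_\lambda\times K_\lambda:\ x^2+y^2=1\}.
\]
This set always contains $(0,1)$ and $(1,0)$, and is called \emph{trivial} if it contains nothing else. The main theorem of Jiang, Kong, Li and Wang \cite[Theorem 1.1]{JKLW} says that $E_\lambda$ is trivial for $\lambda\le2-\sqrt3$, is non-trivial for $\lambda\ge0.330384$, and has the cardinality of the continuum for $\lambda\ge0.407493$. In particular the answer to Question \ref{q:Yu} is no.

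The last two ranges have since been enlarged. Jiang and Xie, and independently Li, Shen and Wu, showed that $E_\lambda$ is infinite for $\lambda>\lambda_\infty\approx0.305854$; see \cite{LSW} for a proof and the history. Li, Shen and Wu also obtained continuum many points for $\lambda>(\sqrt3-1)/2$, and positive Hausdorff dimension for $\lambda>\sqrt2-1$. Jiang, Li and Xi \cite{JLX} proved that the dimension is positive for $\lambda=1/3$ and for $\lambda\ge(\sqrt3-1)/2$.

The laborious part of the theorem is the continuum statement. Both \cite{JKLW} and \cite{LSW} prove it by double covering. They show, through a chain of lemmas, that every interior value of $x^2+y^2$ on a suitable rectangle is an interior value on two disjoint basic subrectangles, and they then grow a binary tree of rectangles. In \cite{JKLW} the hypotheses are checked by computer; in \cite[Proposition 4.7]{LSW} they are checked by hand for $\lambda\ge2/5$. The point of this note is that the argument which finds one solution already finds continuum many, because it does not need all the digits. We prove the theorem in the following form.

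\begin{theorem}\label{main}
Let $0<\lambda<1/2$.
\begin{enumerate}[{\rm(i)}]
\item If $\lambda\le2-\sqrt3$, then $E_\lambda=\{(0,1),(1,0)\}$.
\item If $\lambda\ge6/19$, then $E_\lambda$ contains a point with $0<x<1$.
\item If $\lambda\ge2/5$, then $E_\lambda$ has $2^{\aleph_0}$ points.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(a)}]
\item Since $6/19<0.330384$ and $2/5<0.407493$, Theorem \ref{main} contains all of \cite[Theorem 1.1]{JKLW}. Our constants are chosen to keep the arithmetic easy, and they do not reach those of \cite{LSW,JLX}.
\item The idea of prescribing a sparse set of digits and solving for the rest is taken from the theory of non-integer bases. It goes back to the theorem of Erd\H{o}s, Jo\'o and Komornik \cite{EJK} that, for $1<q<(1+\sqrt5)/2$, every number in $(0,1/(q-1))$ has continuum many expansions in base $q$; see also \cite{Komornik}. Lemma \ref{lem:ivt} is a nonlinear form of Kakeya's argument on subsums of a series \cite{Kakeya}. It takes the place of the interval-filling lemmas in \cite{Jiang,JKLW,LSW}.
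\item The rectangle \eqref{eq:xy} in which we work is the one used in \cite[Proposition 4.7]{LSW}. The proof of (i) is a condensed version of the proof in \cite{JKLW}, and uses the same gaps of $K_\lambda$.
\end{enumerate}
\end{remark}

Section \ref{sec:circle} contains the whole proof of Theorem \ref{main}. In Section \ref{sec:dim} we note that it also gives $\dim_H E_\lambda>1/4$ for $\lambda\ge2/5$. Section \ref{sec:questions} raises two questions.

\section{Intersection with the circle}\label{sec:circle}

We call the numbers $x_n$ in the definition of $K_\lambda$ the \emph{digits} of $x$. We shall often use the identity $(1-\lambda)\sum_{m\ge n}\lambda^m=\lambda^n$. It shows that
\begin{equation}\label{eq:sep}
|x-x'|\ge(1-2\lambda)\lambda^n\quad\text{if the digits of $x$ and $x'$ first differ at place $n$,}
\end{equation}
so different digit sequences give different points. Flipping all digits shows that $1-K_\lambda=K_\lambda$, and looking at the first non-zero digit shows that
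\begin{equation}\label{eq:blocks}
K_\lambda\setminus\{0\}\subset\bigcup_{k\ge0}\big[(1-\lambda)\lambda^k,\lambda^k\big].
\end{equation}

\begin{proposition}\label{prop:trivial}
If $\lambda\le2-\sqrt3$, then $E_\lambda$ is trivial.
\end{proposition}

\begin{proof}
Otherwise there is $(x,y)\in E_\lambda$ with $0<x\le y$. Then $1/2<y<1$, and $(1-\lambda)\lambda^k\le x\le\lambda^k$ for some $k\ge0$. The hypothesis gives $(1-\lambda)^2\ge2\lambda$ and $1-\lambda>2/3$. As $1-y=x^2/(1+y)$, we get
\[
\lambda^{2k+1}\le\frac{x^2}{2}<1-y<\frac{2x^2}{3}<(1-\lambda)\lambda^{2k}.
\]
But $1-y\in K_\lambda$, which contradicts \eqref{eq:blocks}.
\end{proof}

To find points on the circle we use an intermediate value theorem for the product space $\{0,1\}^\N$.

\begin{lemma}\label{lem:ivt}
Let $G:\{0,1\}^\N\to\R$ be continuous, and suppose that
\begin{equation}\label{eq:nojump}
G(w10^\infty)\le G(w01^\infty)
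\end{equation}
for every finite word $w$, including the empty one. Then $G$ takes every value $z$ with $G(0^\infty)\le z\le G(1^\infty)$.
\end{lemma}

\begin{proof}
Call $w$ good if $G(w0^\infty)\le z\le G(w1^\infty)$. The empty word is good. Let $w$ be good. If $z\le G(w01^\infty)$, then $w0$ is good; if not, then $w1$ is good by \eqref{eq:nojump}. So some sequence $\omega$ has only good prefixes, and $G(\omega)=z$ by continuity.
\end{proof}

From now on let $6/19\le\lambda<1/2$. For $s,t\in[0,1]$ put $h(s,t)=x^2+y^2$, where
\begin{equation}\label{eq:xy}
x=f_0f_1f_0(s)=\lambda-\lambda^2+\lambda^3s,\qquad y=f_1^3f_0(t)=1-\lambda^3+\lambda^4t.
\end{equation}
Each solution of $h(s,t)=1$ with $s,t\in K_\lambda$ gives a point $(x,y)\in E_\lambda$ with $0<x<1$.

\begin{lemma}\label{lem:h}
We have $h(0,0)<1<h(1,1)$. On $[0,1]^2$ the partial derivatives $h_s,h_t$ are positive, and $1-\lambda\le h_s/h_t\le6/7$.
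\end{lemma}

\begin{proof}
Since $0.3<\lambda<0.5$,
\[
h(0,0)-1=\lambda^2\big((1-\lambda)^2+\lambda^4-2\lambda\big)<\lambda^2(0.49+0.07-0.6)<0.
\]
At $s=t=1$ the bound $\lambda-\lambda^2\le1/4$ gives $x\ge3\lambda/4$ and $y\ge1-\lambda^2/4$, so $h(1,1)>9\lambda^2/16+1-\lambda^2/2>1$. Finally $h_s=2\lambda^3x$ and $h_t=2\lambda^4y$, whence
\[
1-\lambda\le\frac{h_s}{h_t}=\frac{x}{\lambda y}\le\frac{1-\lambda+\lambda^2}{1-\lambda^3}
=\frac67-\frac{(1-2\lambda)(3\lambda^2+5\lambda-1)}{7(1-\lambda^3)}\le\frac67.\qedhere
\]
\end{proof}

By continuity we may fix $M\in\N$ such that
\begin{equation}\label{eq:M}
h(\lambda^M,0)<1<h(1-\lambda^M,1).
\end{equation}

\begin{proposition}\label{prop:digits}
Let $F\subset\{M,M+1,\dots\}$ and $0\le c<1$. Suppose that
\[
r_n:=(1-\lambda)\sum_{m\in F,\ m\ge n}\lambda^m\le c\lambda^n\quad\text{for all }n\ge0,
\]
and that
\begin{equation}\label{eq:two}
1-2\lambda\le(1-\lambda)(1-c),\qquad \tfrac67(1-2\lambda+c\lambda)\le\lambda.
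\end{equation}
Then, however the digits $s_n$ with $n\in F$ are prescribed, the equation $h(s,t)=1$ has a solution $s,t\in K_\lambda$ in which $s$ has those digits.
\end{proposition}

\begin{proof}
List the digits of $s$ and $t$ in the order $t_0,s_0,t_1,s_1,\dots$, and strike out the prescribed ones. A sequence $\omega\in\{0,1\}^\N$ assigns values to the digits that remain, and so determines $(s,t)\in K_\lambda\times K_\lambda$. The function $G(\omega)=h(s,t)$ is continuous. For $\omega=0^\infty$ we have $s\le\lambda^M$ and $t=0$, while for $\omega=1^\infty$ we have $s\ge1-\lambda^M$ and $t=1$. Thus $G(0^\infty)<1<G(1^\infty)$ by \eqref{eq:M}, and by Lemma \ref{lem:ivt} it is enough to check \eqref{eq:nojump}.

Let $(\Delta s,\Delta t)$ be the change in $(s,t)$ when $\omega$ passes from $w10^\infty$ to $w01^\infty$. By the mean value theorem and Lemma \ref{lem:h}, the change in $G$ is a positive multiple of $\rho\,\Delta s+\Delta t$ for some $\rho\in[1-\lambda,6/7]$. If the digit that follows $w$ in the list is $t_n$, then
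\[
\Delta s=\lambda^n-r_n\ge(1-c)\lambda^n,\qquad \Delta t=-(1-2\lambda)\lambda^n,
\]
and $\rho\,\Delta s+\Delta t\ge0$ by the first inequality in \eqref{eq:two}. If that digit is $s_n$, then
\[
\Delta s=-(1-2\lambda)\lambda^n-r_{n+1}\ge-(1-2\lambda+c\lambda)\lambda^n,\qquad\Delta t=\lambda^{n+1},
\]
and $\rho\,\Delta s+\Delta t\ge0$ by the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{prop:trivial}.

For (ii), apply Proposition \ref{prop:digits} with $F=\emptyset$ and $c=0$. The inequalities \eqref{eq:two} reduce to $\lambda\ge0$ and $\lambda\ge6/19$.

For (iii), apply it with $F=\{M,M+3,M+6,\dots\}$ and $c=2/3$. Each inequality in \eqref{eq:two} reduces to $\lambda\ge2/5$, and for such $\lambda$
\[
r_n\le\frac{(1-\lambda)\lambda^n}{1-\lambda^3}=\frac{\lambda^n}{1+\lambda+\lambda^2}\le\frac23\lambda^n.
\]
There are $2^{\aleph_0}$ ways to prescribe $(s_n)_{n\in F}$. By \eqref{eq:sep} they lead to different values of $s$, and hence to different points of $E_\lambda\subset\R^2$.
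\end{proof}

\section{Dimension of the intersection}\label{sec:dim}

The prescribed digits occupy a set of places of positive density, and this gives an explicit dimension bound. We use two standard facts \cite{Falconer}: Lipschitz maps do not increase Hausdorff dimension, and $\dim_HK_\mu=\log2/\log(1/\mu)$ for $0<\mu<1/2$.

\begin{corollary}
If $2/5\le\lambda<1/2$, then
\[
\dim_HE_\lambda\ge\frac{\log2}{3\log(1/\lambda)}>\frac14.
\]
\end{corollary}

\begin{proof}
Let $S$ be the set of $s\in K_\lambda$ such that $h(s,t)=1$ for some $t\in K_\lambda$. It is an affine image of a subset of $E_\lambda$. By the proof of Theorem \ref{main}\,(iii), the map
\[
\pi(s)=(1-\lambda^3)\sum_{j\ge0}s_{M+3j}\lambda^{3j}
\]
sends $S$ onto $K_{\lambda^3}$. If the digits of $s$ and $s'$ first differ at place $n$, then $|\pi(s)-\pi(s')|\le\lambda^{n-M}$, so $\pi$ is Lipschitz by \eqref{eq:sep}. Hence $\dim_HE_\lambda\ge\dim_HK_{\lambda^3}$, which is the first inequality. The second holds because $\lambda^{-3}\le125/8<16$.
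\end{proof}

\section{Two questions}\label{sec:questions}

A non-empty set $F$ in Proposition \ref{prop:digits} forces $c\ge1-\lambda$, and the first inequality in \eqref{eq:two} then forces $\lambda\ge(3-\sqrt5)/2\approx0.382$. So the proposition cannot prescribe any digit in the middle-third Cantor set, although $\dim_HE_{1/3}>0$ by \cite{JLX}.

\begin{question}
Is there an infinite set $F\subset\N$ such that every choice of digits $(x_n)_{n\in F}$ occurs in some point $(x,y)\in E_{1/3}$?
\end{question}

\begin{question}
Can one obtain continuum many points throughout the range $6/19\le\lambda<1/2$ by prescribing sparse blocks of digits of both coordinates?
\end{question}

\end{document}
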